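\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\head}[1]{\medskip\begin{center}{\large\sc #1}\end{center}\nopagebreak}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\ep}{\hfill\rule{2.5mm}{2.5mm}\medskip}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\T}{{\cal T}}
\newcommand{\V}{{\cal V}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Cob}{{\cal C}ob}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\id}{{\rm id}}
\newcommand{\FN}{{\cal V}^{FN}}
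\newcommand{\ot}{\otimes}
\newcommand{\sll}{\mathfrak{sl}_2}

\begin{document}

\begin{center}
{\Large\bf Which Hennings TQFT's are Products of Frohman-Nicas\\[1mm] and Reshetikhin-Turaev Theories?}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Kerler identified the Hennings TQFT of one 8-dimensional Hopf algebra with the homological TQFT $\FN$ of Frohman and Nicas. We determine the exact range of this phenomenon. The Hennings TQFT of a complex ribbon Hopf algebra $\A$ is the product of a semisimple theory and a power of $\FN$ if and only if the radical of $\A$ is a Hopf ideal, and if and only if all separating Dehn twists act with projectively finite order. In all other cases no such product even embeds in it. This characterizes the algebras for which Kerler's theorem holds, and it disproves his conjecture on quantum $\sll$. We also show that, once negligible morphisms are discarded, every Hennings TQFT factors in this way, as a functor on the whole cobordism category. For quantum $\sll$ it follows that the conjectured product is a subquotient.}

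\begin{center}
{\large\sc Contents}\\ \smallskip
\parbox{11cm}{
1. Introduction\\
2. Hennings TQFT's and Monodromy Algebras\\
3. Hopf Kernels and Splittings\\
4. Separating Twists and the Chevalley Property\\
5. Equivalence of $\V_\A$ and $\V_{\A_s}\ot(\FN)^{\ot n}$\\
6. The Semisimplified Hennings TQFT\\
7. Quantum $\sll$ and Open Questions}
\end{center}

\head{1. Introduction}

The TQFT $\FN$ of Frohman and Nicas \cite{FN} assigns to a surface the exterior algebra of its first homology, and its graded traces are Alexander polynomials. The main theorem of Kerler's paper \cite{K1} states that $\FN$ is $\mathrm{SL}_2$-equivariantly isomorphic to the Hennings TQFT $\V_\N$ of the algebra $\N={\mathbb Z}/2\ltimes\bigwedge^*{\mathbb R}^2$. Kerler expected $\FN$ to account for the difference between semisimple and non-semisimple theories in other cases as well. In \cite[Section 13.C]{K1} he conjectured that for quantum $\sll$ at an odd root of unity there is a natural monomorphism
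\begin{equation}\label{conj}
\FN\ot\V^{RT}\;\hookrightarrow\;\V_\A ,
\end{equation}
where $\V^{RT}$ is the Reshetikhin-Turaev TQFT.

The consequence of (\ref{conj}) for closed manifolds was proved by Chen, Kuppum and Srinivasan \cite{CKS}. For higher rank quantum groups the two invariants were shown to agree on integral homology spheres in \cite{CDGS}. Closed manifolds, however, see only one of the infinitely many Lefschetz components of $\FN$. For mapping class groups, it is shown in \cite{DGGPR} that Dehn twists have infinite order in the non-semisimple $\sll$ theory, and M\"uller and Woike \cite{MW} express these orders for any modular category through the ribbon twist.

In this paper we treat the whole functor, and every complex Hopf algebra to which the construction of \cite[Section 5]{K1} applies. We call these algebras {\em admissible}. They are the finite dimensional unimodular ribbon Hopf algebras with a right integral $\mu$ such that
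\begin{equation}\label{norm}
(\mu\ot\mu)(\M)=\mu(v)\mu(v^{-1})=1,
\end{equation}
where $v$ is the ribbon element and $\M={\cal R}_{21}{\cal R}$. All factorizable ribbon Hopf algebras are admissible, and so is $\N$, which is not factorizable. The Hennings TQFT $\V_\A$ is defined on the category $\Cob$ of 2-framed relative cobordisms between the surfaces $\Sigma_{g,1}$. We complexify $\FN$ and fix its scalar ambiguity by identifying it with $\V_\N$.

Recall from \cite{AEG} that $\A$ has the {\em Chevalley property} if its radical is a Hopf ideal or, equivalently, if tensor products of simple modules are semisimple.

\begin{theorem}\label{main}
Let $\A$ be admissible and $\A_s=\A/{\rm rad}\,\A$. The following are equivalent.
\begin{enumerate}
\item Every Dehn twist along a separating curve acts in $\V_\A$ with projectively finite order.
\item $\A$ has the Chevalley property.
\item $\A_s$ is an admissible quotient Hopf algebra, $\dim\A=4^n\dim\A_s$ for an integer $n\geq0$, and there is an isomorphism of functors from $\Cob$ to vector spaces
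$$\V_\A\;\cong\;\V_{\A_s}\ot(\FN)^{\ot n}.$$
\item For some Reshetikhin-Turaev TQFT $\V^{RT}$ and some $n\geq0$ there is a natural monomorphism $\V^{RT}\ot(\FN)^{\ot n}\to\V_\A$.
\end{enumerate}
In this case $\V_\A$ is equivariant for an action of ${\rm Sp}(2n,\Cc)$, with $n$ as in 3, which extends the $n$ Lefschetz actions. In 4 it suffices to have a transformation that is natural up to nonzero scalars and is nonzero in genus $0$.
\end{theorem}

This contains the following extension and converse of Kerler's theorem, which we use to identify the last factor.

\begin{cor}\label{converse}
$\V_\A$ is projectively isomorphic to $(\FN)^{\ot n}$ if and only if $\A$ has the Chevalley property, $\A_s$ is triangular, and $\dim\A=4^n\dim\A_s$.
\end{cor}

Without the Chevalley property the factorization survives in a weaker form. We now regard $\V_\A$ as a functor to $\A$-modules and $\FN$ as a functor to the category $\sVec$ of super vector spaces. The Reshetikhin-Turaev functor $\V_\Sc:\Cob\to\Sc$ of a fusion category is recalled in Section 2.

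\begin{theorem}\label{general}
For every admissible $\A$ there are an integer $n\geq0$, a ribbon fusion category $\Sc$ whose transparent objects form $\sVec$, and a linear braided monoidal functor $\Phi:\A\mbox{\rm -mod}\to\Sc$ such that
$$\Phi\circ\V_\A\;\cong\;\V_\Sc\ot(\FN)^{\ot n}$$
as monoidal functors on $\Cob$. If $\nu$ is the logarithm of the unipotent part of $v$, then $n$ is the only exponent with $\mu(\nu^n)\neq0$.
\end{theorem}

Together the two theorems settle the conjecture.

\begin{theorem}\label{sl2}
Let $q$ be a root of unity of odd order $\ell\geq3$. For the small quantum group $\A=u_q(\sll)$ the functor $\FN\ot\V^{RT}$, with $\V^{RT}$ the $SO(3)$-theory, is a subquotient of $\V_\A$. There is no monomorphism (\ref{conj}), even up to scalars, either for this algebra or for the version with doubled Cartan part in \cite{K1}.
\end{theorem}

Section 2 isolates the properties of the braided Hopf algebra $\V_\A(\Sigma_{1,1})$ that we need. In Section 3 we let it act on a tensor subcategory and study the kernel of this action. Sections 4 and 5 prove Theorem \ref{main}. The decisive point there is a parity argument: the commutator of two odd primitive elements cannot be odd. Theorem \ref{general} is proved in Section 6 and Theorem \ref{sl2} in Section 7.

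\head{2. Hennings TQFT's and Monodromy Algebras}

Tensor categories are understood as in \cite{EGNO}, over $\Cc$. All of ours have moderate growth, that is, the length of $X^{\ot k}$ grows at most exponentially. Tensor subcategories are full and closed under subquotients and duals. An object $X$ {\em centralizes} $X'$ if $c_{X',X}c_{X,X'}=\id$, and it is {\em transparent} if it centralizes every object.

For a Hopf algebra $L$ in a braided tensor category we write $m,\Delta,\varepsilon,\Gamma$ for the product, coproduct, counit and antipode, and $L^+=\ker\varepsilon$. A product of subobjects is the image under $m$. We use the following known results.

\begin{itemize}
\item[(F1)] A symmetric tensor category of moderate growth has an exact faithful symmetric tensor functor $\omega$ to $\sVec$ (\cite{De}, see also \cite[Theorem 2.17]{EK}). We call an object {\em even} or {\em odd} if its image is purely so.
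\item[(F2)] $L$ has a left integral $J\to L$ and a left cointegral $L\to J$, with $J$ invertible. They are unique and their composite is nonzero. The cointegral composed with $m$ and the integral composed with $\Delta$ are nondegenerate. Every Hopf module is free on its coinvariants \cite{BKLT}. An integral $e:\one\to L$ with $\varepsilon(e)=1$, or a cointegral $\kappa:L\to\one$ with $\kappa(1)=1$, is called {\em normalized}, and is then two-sided.
\item[(F3)] In a finite dimensional complex Hopf superalgebra all primitive elements are odd. It is semisimple if and only if it is cosemisimple (\cite{LR}, applied to the bosonization). If it is commutative and cocommutative, it is $\Cc[Z]\ot\bigwedge^*V$ for a finite abelian group $Z$ and an odd primitive space $V$ (the theorem of Cartier and Kostant).
\item[(F4)] The quotient $\pi:\C\to\overline\C$ of a ribbon tensor category by its negligible morphisms is a full ribbon functor to a semisimple category. It sends indecomposables of nonzero quantum dimension to simple objects and kills the others \cite{EO}.
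\end{itemize}

If a Hopf algebra $B$ acts on $X$ and $X'$, the braided tensor product algebra $B\ot B$ acts on $X\ot X'$ by $(\rho_X\ot\rho_{X'})(\id\ot c\ot\id)$.

\begin{defi}
A {\em monodromy algebra} of a ribbon tensor category $\D$ is a Hopf algebra $B$ in $\D$ with the following data and properties.
\begin{itemize}
\item[\rm(M1)] There are module structures $\rho_X:B\ot X\to X$, natural in $X\in\D$. The action on $X\ot X'$ is given by $\Delta$, and the action on $\one$ by $\varepsilon$.
\item[\rm(M2)] There is a nondegenerate Hopf copairing $w:\one\to B\ot B$ that acts on each $X\ot X'$ as the double braiding. In particular $B^*\cong B$ as Hopf algebras.
\item[\rm(M3)] The following identities hold:
\begin{align}
m&=m(\rho_B\ot\id)(\id\ot c)(\Delta\ot\id),\label{ad}\\
\Delta&=(\rho_B\ot m)(\id\ot c\ot\id)(w\ot c^{-1}\Delta).\label{coc}
\end{align}
\end{itemize}
\end{defi}

These properties pass from $B$ to $\pi B$. Equation (\ref{ad}) says that $\rho_B$ is the adjoint action $m(m\ot\Gamma)(\id\ot c)(\Delta\ot\id)$. So $B$ acts trivially on a subobject $T\subset B$ exactly if $m=mc$ on $B\ot T$. We call such a $T$ {\em central}. It is transparent by (M2). Equation (\ref{coc}) is a form of Majid's braided cocommutativity \cite{Ma}.

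The action is {\em faithful} if the maps $B\to X\ot X^*$ are jointly injective.

\begin{lemma}\label{faithful}
For a faithful action, {\rm(M3)} follows from {\rm(M1)} and {\rm(M2)}.
\end{lemma}

\pf Naturality of the action with respect to the morphism $\rho_X$ says that both sides of (\ref{ad}) act in the same way on $X$. Naturality with respect to $c_{X,X'}$, together with faithfulness in the variable $X'$, gives
$$(\id\ot\rho_X)(\Delta\ot\id)=c_{X,B}\,c_{B,X}\,(\id\ot\rho_X)(c^{-1}\Delta\ot\id).$$
Replace the double braiding by the action of $w$ and use faithfulness in $X$. This is (\ref{coc}).\ep

Let $\A$ be a finite dimensional ribbon Hopf algebra with antipode $S$, and let $\C=\A$-mod. With the adjoint action and Majid's transmuted coproduct, $\A$ is a Hopf algebra in $\C$ satisfying (M1). In this structure
\begin{equation}\label{w}
w=\Delta(v^{-1})(v\ot v)
\end{equation}
is a Hopf copairing that acts as the double braiding, and $w^{\mp1}=(S\ot\id)(\M^{\pm1})$; see \cite{Ma,KL}. The left and the right tensor factors of $w$ span the same braided Hopf subalgebra
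$$H=H(\A)=\{(f\ot\id)(\M):f\in\A^*\}.$$
By Lemma \ref{faithful} it is a monodromy algebra of $\C$. For the original coproduct it is a left coideal subalgebra of $\A$. A module is transparent exactly if $H$ acts trivially on it.

Now let $\A$ be admissible. Then $\lambda=\mu\circ S$ is a cointegral of $H$. We have $v^{\pm1}\in H$, since (\ref{w}) gives $(\lambda\ot\id)((v^{-1}\ot1)w)=\mu(v^{-1})v$. In \cite[Section 5]{K1} the space $\V_\A(\Sigma_{g,1})$ is the $g$-th power of the image of an $\A$-linear projector $\Pi=S^+S^-$ on $\A$. The image of $S^+$ is $H$, and $\Pi S^+=S^+$. Hence
$$\V_\A(\Sigma_{g,1})=H^{\ot g}.$$

As a monoidal category $\Cob$ is generated by the framing shift, three mapping classes, their inverses, and two handle attachments \cite[Section 2.3]{K2}. By the rules of \cite[Sections 5 and 7]{K1} the shift goes to $\lambda(v)$. Up to powers of this scalar, the mapping classes and handle attachments go to
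\begin{equation}\label{gens}
m(\id\ot v),\quad (m\ot m)(\id\ot w^{\pm1}\ot\id),\quad(\lambda m\ot\id)(\id\ot w^{\pm1}),\quad(\lambda\ot\id)w^{\pm1},\quad\lambda .
\end{equation}
The signs depend on conventions and will not matter. The copairing $w$ is also the value of a cobordism \cite{K2}. The Dehn twist along $\partial\Sigma_{g,1}$ is presented by a full twist of all strands, so up to a scalar it acts as $v^{\pm1}$ acts on the module $H^{\ot g}$.

The same construction applies to a ribbon fusion category $\Sc$ whose Kirby color can be normalized as in (\ref{norm}). The algebra $\A$ is replaced by $\bigoplus U\ot U^*$, summed over the simple objects, and $H$ by the span $H_\Sc$ of the tensor factors of the monodromy copairing. We denote the resulting functor by $\V_\Sc:\Cob\to\Sc$, and call $\Hom(\one,\V_\Sc(-))$ a {\em Reshetikhin-Turaev TQFT}. For modular $\Sc$ it is the usual theory on the capped-off surfaces \cite{KL}.

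\begin{lemma}\label{maschke}
Let $\A$ be admissible. The transparent modules form a semisimple category. If $H$ acts on a tensor subcategory $\T\subset\C$ through a Hopf quotient with a normalized integral, then $\T$ is semisimple.
\end{lemma}

\pf The transparent modules are the modules of the quotient Hopf algebra $\A/H^+\A$. The element $\Lambda=(\mu\ot\id)(\M)$ is a central integral of $H$, so $a\mapsto\mu(\Lambda a)$ descends to this quotient. Since $H$ is a left coideal, the coproduct of $\Lambda$ maps to $\Lambda\ot1$ in $\A\ot\A/H^+\A$. The descended form is therefore a right integral. Its value at $1$ is $1$ by (\ref{norm}). So the quotient is cosemisimple, and hence semisimple.

A normalized integral acts on $X\in\T$ as a natural projector onto the $H$-invariants $X^H$. Thus $X\mapsto X^H$ is an exact functor to transparent modules, and $\Hom(\one,X)=\Hom(\one,X^H)$ is exact on $\T$. A tensor category with projective unit is semisimple.\ep

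\head{3. Hopf Kernels and Splittings}

Let $B$ be a monodromy algebra of $\D$ and $\T\subset\D$ a tensor subcategory. We attach three objects to $\T$.
\begin{itemize}
\item $p:B\to Q$ is the quotient that acts faithfully on $\T$. It is a Hopf quotient, because $\T$ is closed under products and duals.
\item $K\subset B$ is the Hopf subalgebra $Q^*\subset B^*\cong B$. Thus $u=(\id\ot p)w$ is a nondegenerate copairing $\one\to K\ot Q$.
\item $Y\subset B$ is the subalgebra of coinvariants, on which $(\id\ot p)\Delta=\id\ot1$. We have $\Delta(Y)\subset B\ot Y$, and $p$ restricts to the counit on $Y$. So $Y$ acts trivially on $\T$.
\end{itemize}

\begin{lemma}\label{kernel}
\begin{enumerate}
\item An object centralizes $\T$ if and only if $K$ acts trivially on it.
\item $Y$ is a Hopf subalgebra and centralizes $\T$.
\item For every Hopf subalgebra $L\subset B$ the kernel of $p|_L$ is $(L\cap Y)^+L$.
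\item If $B\in\T$, then $Y$ is central, commutative and cocommutative.
\end{enumerate}
\end{lemma}

\pf {\em 1.} For $T\in\T$ the double braiding on $X\ot T$ is the action of $u$. By faithfulness it is trivial for all $T$ exactly if
\begin{equation}\label{cent}
(\rho_X\ot\id)(\id\ot c)(u\ot\id_X)=\id_X\ot1 .
\end{equation}
Since $u$ is nondegenerate, this says that $K$ acts by the counit.

{\em 2.} The map $c^{-1}\Delta$ sends $Y$ to $Y\ot B$, and $\rho_B$ preserves every subobject. So (\ref{coc}) gives $\Delta(Y)\subset Y\ot B$, and hence $\Delta(Y)\subset Y\ot Y$. The finite dimensional convolution subalgebra $\Hom(Y,Y)\subset\Hom(Y,B)$ is closed under inverses, so $\Gamma(Y)\subset Y$. Applying $\id\ot p$ to the restriction of (\ref{coc}) to $Y$ now gives (\ref{cent}) for $X=Y$.

{\em 3.} By (\ref{ad}), $(L\cap Y)^+L$ is a two-sided ideal, and it is then a Hopf ideal. Let $L'$ be the quotient. Choose a cointegral $\lambda_1:p(L)\to J$ with $(\id\ot\lambda_1)\Delta=1\ot\lambda_1$. Coassociativity shows that $(\id\ot\lambda_1p)\Delta$ maps $L$ into $(L\cap Y)\ot J$. Hence $\lambda_1p$ is a nonzero cointegral of $L'$. It vanishes on the ideal $\ker(L'\to p(L))$, which is therefore zero by (F2).

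{\em 4.} Here $Y$ acts trivially on $B$, so (\ref{ad}) gives $m=mc$ on $Y\ot B$. As $Y$ centralizes $B$, the same holds on $B\ot Y$. So $Y$ is central, and on $Y$ equation (\ref{coc}) becomes $\Delta=c^{-1}\Delta$.\ep

In case {\em 4} we may apply (F1) to the transparent objects and obtain $\omega(Y)=\Cc[Z]\ot\bigwedge^*V$. The primitive subobject $W\subset Y$ has $\omega(W)=V$, so it is odd and nilpotent. Moreover $Y$ is the direct sum of the stable power of $Y^+$ and its annihilator, as one sees after applying $\omega$. This yields an idempotent $\delta:\one\to Y$, the average over $Z$, with
\begin{equation}\label{delta}
\varepsilon(\delta)=1,\qquad Y^+=(1-\delta)Y+WY.
\end{equation}
The same description applies to every Hopf subalgebra of $Y$.

The next lemma is modeled on M\"uger's theorem that a modular subcategory is a direct factor \cite{Mu2}.

\begin{lemma}\label{split}
Let $\T$ be semisimple.
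\begin{enumerate}
\item $Q$ has a normalized integral, and $K$ has a normalized cointegral.
\item If $Y^+$ is nilpotent, then $p:K\to Q$ and $m:Y\ot K\to B$ are isomorphisms of Hopf algebras.
\item If moreover $w$ has the form (\ref{w}), then $v=v_Y\ot v_K$, and $w$ is the tensor product of the corresponding copairings $w_Y$ and $w_K$. Both are nondegenerate Hopf copairings.
\end{enumerate}
\end{lemma}

\pf {\em 1.} Let $J\subset Q$ be the object of left integrals. If $\varepsilon(J)=0$, then $J^2=0$. For simple $X\in\T$ the subobject $JX$ is $0$ or $X$, and hence $0$. This contradicts faithfulness. The statement on $K$ is dual.

{\em 2.} Since $Q$ embeds in a sum of objects $X\ot X^*$ with $X\in\T$, both $Q$ and $K$ belong to $\T$. So $K\cap Y$ is a transparent object of $\T$. It has a normalized cointegral and a nilpotent augmentation ideal, so it is $\one$ by (F1) and (F3). By Lemma \ref{kernel}.3 the map $p|_K$ is injective, and it is bijective because $K\cong Q^*$ has the length of $Q$.

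Now $B$ is a right Hopf module over $K$ with coinvariants $Y$, so $m:Y\ot K\to B$ is bijective. Since $Y$ centralizes $K$ and acts trivially on it, the two Hopf subalgebras commute by (\ref{ad}). So $m$ is a Hopf map.

{\em 3.} Let $r:B\to Y$ be the other projection, and put $v_Y=r(v)$, $v_K=p(v)$. Then $(r\ot p)\Delta$ is the identification $B=Y\ot K$, and $(r\ot p)w=(r\ot\id)u=1\ot1$. Applying $r\ot p$ to (\ref{w}) gives $v=v_Y\ot v_K$. By (\ref{w}) again, $w$ is the tensor product of $w_Y=(r\ot r)w$ and $w_K=(p\ot p)w$.\ep

Recall from \cite[Sections 6 and 7]{K1} that $\N_0=H(\N)$ is the exterior Hopf algebra in $\sVec$ on two generators, with ribbon element $1+\bar\theta\theta$.

\begin{lemma}\label{fermion}
In the situation of Lemma \ref{split}.3, let $B$ be $H$ or $\pi H$ for an admissible $\A$. Suppose that $Y$ is transparent, commutative and cocommutative. Then $\omega(Y)\cong\N_0^{\ot n}$ for some $n$, compatibly with the ribbon elements. We have $\lambda=\lambda_Y\ot\lambda_K$, where $\lambda_Y$ corresponds to the cointegral of $\N_0^{\ot n}$ and $\lambda_K$ satisfies (\ref{norm}). Each map in (\ref{gens}) is the tensor product of the corresponding maps for $Y$ and $K$.
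\end{lemma}

\pf Since $Y^+$ is nilpotent, $\omega(Y)=\bigwedge^*V$. The element $\nu_Y=\log v_Y$ is even and has no constant term, and
$$\log w_Y=\nu_Y\ot1+1\ot\nu_Y-\Delta(\nu_Y).$$
As $w_Y$ is a Hopf copairing, its logarithm is primitive in both factors and lies in $V\ot V$. The reduced coproduct is homogeneous and is injective in degrees $\geq2$. Hence $\nu_Y\in\bigwedge^2V$. This bivector is nondegenerate because $w_Y$ is. In a symplectic basis we get $v_Y=\prod_{j=1}^n(1+\bar\theta_j\theta_j)$.

The morphism $\nu_Y^n$ identifies $\one$ with the top power of $W$, so the cointegral of $\N_0^{\ot n}$ comes from a morphism $\lambda_Y:Y\to\one$. Uniqueness of cointegrals gives $\lambda=\lambda_Y\ot\lambda_K$. The equations (\ref{norm}) hold for $B$ and $Y$, and hence for $K$. The last statement follows, since all ingredients of (\ref{gens}) factor.\ep

\head{4. Separating Twists and the Chevalley Property}

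In this section $\A$ is admissible and $\B\subset\C$ is the tensor subcategory generated by $H$. As $H$ is self-dual, $\B$ consists of the subquotients of sums of the $H^{\ot g}$. We form $Q,K,Y$ for $B=H$ and $\T=\B$. Lemma \ref{kernel}.4 applies, and we keep the notation $W,\delta$ of (\ref{delta}).

Thus $Y$ plays the role of the center of $H$, and $Q$ that of the inner automorphisms. The following lemma imitates Gr\"un's lemma from group theory, with parity in place of perfectness.

\begin{lemma}\label{gruen}
$Q$ has no nonzero primitive subobject on which $H$ acts trivially.
\end{lemma}

\pf Let $P$ be such a subobject. It generates a transparent Hopf subalgebra, so it is odd by (F3). Its action $\partial_X:P\ot X\to X$ is natural in $X\in\B$ and satisfies the Leibniz rule on tensor products. Hence $\partial=\partial_H$ is a derivation and a coderivation of $H$. Since $P$ is transparent, we treat it as a parameter and suppress it in formulas.

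The action on $Q$ is the adjoint one and $P$ is central in $Q$, so $\partial_Q=0$. Therefore $p\partial=0$, and $\partial$ commutes with the coaction $\gamma=(\id\ot p)\Delta$.

Write $\partial=f*\id$, where $*$ is convolution and $f=\partial*\Gamma$. Put $i_1=\id\ot1$ and $i_2=1\ot p$, so that $\gamma=i_1*i_2$. Since $\gamma$ is an algebra map,
$$\gamma f=(i_1\partial*i_2)*(i_1*i_2)^{-1}=i_1f.$$
So $f$ takes values in the central subalgebra $Y$. The derivation property now reads $(fm)*m=(f\ot\varepsilon+\varepsilon\ot f)*m$, whence
$$fm=f\ot\varepsilon+\varepsilon\ot f .$$

Let $T$ be the image of $f$, viewed as a map $H\to P^*\ot Y$. By the last equation $T^*$ is a primitive subobject of $H^*\cong H$. The action on $P^*\ot Y$ is trivial, so $T^*$ is central, and it is odd by (F3). The dual of centrality is $(f\ot\id)\Delta=c(\id\ot f)\Delta$. With this the coderivation property reads $(\Delta f)*\Delta=(f\ot1+1\ot f)*\Delta$. So $f$ has primitive values.

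Altogether $f$ factors through a morphism $P\ot T\to W$ from an even object to an odd one. Hence $f=0$ and $\partial_H=0$. By the Leibniz rule $P$ acts as zero on $\B$, and so $P=0$.\ep

\begin{propos}\label{chev}
If $v$ acts with finite order on each $H^{\ot g}$, then $\A$ has the Chevalley property.
\end{propos}

\pf {\em Step 1: $K_1=p(K)$ has a normalized integral and a normalized cointegral.}

Let $\A'$ be the quotient ribbon Hopf algebra with $\B=\A'$-mod. Then $K_1=H(\A')$ is a faithful monodromy algebra of $\B$, with copairing $w_1=(p\ot p)w$. A finite sum of modules $H^{\ot g}$ is faithful for $\A'$. So $v$ has finite order in $\A'$, and $w_1^k=1\ot1$ for some $k\geq1$.

Pass to the monodromy algebra $B_1=\pi K_1$ of the semisimplification $\overline\B$. If a morphism $d$ out of $B_1$ satisfies $dm=d\ot\varepsilon+\varepsilon\ot d$, then
$$0=(d\ot\id)(w_1^k)=k\,(d\ot\id)(w_1),$$
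so $d=0$. By self-duality $B_1$ has no primitives.

Form $Y_1$ and $Q_1$ for $B_1$ and $\T=\overline\B$. By (\ref{delta}) there is an idempotent $\delta_1$ in $Y_1$ with $\varepsilon(\delta_1)=1$ and $\delta_1Y_1^+=0$. By Lemmas \ref{kernel}.3 and \ref{split}.1 the quotient $Q_1=B_1/Y_1^+B_1$ has a normalized integral. Lift it to a morphism $\one\to B_1$ and multiply by $\delta_1$. This gives a normalized integral of $B_1$.

The integral of $K_1$ is a split monomorphism by (F2), so $\pi$ maps it to the integral of $B_1$. Hence the counit does not vanish on it, and $K_1$ has a normalized integral $e_1$. Self-duality gives a normalized cointegral $\lambda_1$.

\smallskip
{\em Step 2: $K$ has a normalized integral.}

Put $K_0=K\cap Y$, with primitives $U$ and idempotent $\delta_0$ as in (\ref{delta}). The kernel of $K\to K_1$ is $K_0^+K$. We have $K_1^+=K_1^+(1-e_1)=(K_1^+)^2$ and $K_0^+=(K_0^+)^2+U$. So $K^+/(K^+)^2$ is a quotient of $U$, and $H$ acts trivially on it. Its dual is the primitive subobject of $Q$. Lemma \ref{gruen} gives $K^+=(K^+)^2$.

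Let $I\subset K$ be the preimage of the subobject spanned by $e_1$, multiplied by $\delta_0$. Then $\varepsilon(I)\neq0$ and $K^+I\subset\delta_0K_0^+K\subset UK$. Since $U$ is central and nilpotent, induction gives
$$K^+I^j=(K^+)^jI^j\subset U^jK=0\qquad\mbox{for large }j.$$
So $I^j$ consists of left integrals, and $\varepsilon(I^j)\neq0$. We obtain a normalized integral $e$ of $K$.

\smallskip
{\em Step 3: $Q$ has a normalized integral.}

Since $U$ is primitive and $Ue=0$, the morphisms $U\to K\ot K$ given by $(\xi\ot1)\Delta(e)$ and $-(1\ot\xi)\Delta(e)$ agree. Their image therefore lies in $UK\ot UK$. Applying $m(\id\ot\Gamma)$ to the first one returns $\xi$. Hence $U\subset U^2K$, and nilpotency forces $U=0$.

So $\omega(K_0)$ is a group algebra, and $K_0$ has a normalized cointegral $\kappa_0$. The map $(\id\ot\lambda_1p)\Delta:K\to K_0$ is a unital map of left $K$-comodules. Its composite with $\kappa_0$ is a normalized cointegral of $K$, and this is dual to the claim.

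\smallskip
{\em Step 4.} By (\ref{delta}), $Q=H/Y^+H$ is the direct factor of the algebra $H/WH$ cut out by $\delta$. So $H/WH$ has a normalized integral. The modules killed by the primitive object $W$ form a tensor subcategory of $\C$, which is semisimple by Lemma \ref{maschke}. It contains every simple module $X$, because $WX$ is a submodule and $W$ is nilpotent. Thus tensor products of simple modules are semisimple.\ep

\head{5. Equivalence of $\V_\A$ and $\V_{\A_s}\ot(\FN)^{\ot n}$}

\noindent{\em Proof of Theorem \ref{main}:}

{\em 1 implies 2.} Some power of $v$ acts on $H^{\ot g}$ as a scalar. The scalar is $1$, since $H^{\ot g}$ has a nonzero invariant vector. Apply Proposition \ref{chev}.

\smallskip
{\em 2 implies 3.} Form $Q,K,Y$ for $B=H$ and the semisimple tensor subcategory $\T=\A_s$-mod. Then $Q=H(\A_s)$, and $Y^+\subset{\rm rad}\,\A$ is nilpotent. By Lemma \ref{split} we have $H=Y\ot K$ with $K\cong Q$, and $Y$ is self-dual.

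We claim that $Y$ acts trivially on $\B$. Let $Y'$ be its image in the quotient of $H$ that acts faithfully on $\B$. Since $Y$ is self-dual and $Y^+$ is nilpotent, an iterate of the reduced coproduct vanishes on $Y^+$, and hence on $Y'^+$. So if $Y'\neq\one$, it has a nonzero primitive subobject $P$. By Lemma \ref{kernel}, $K$ acts trivially on $Y$, and therefore on its subquotient $P$. The last nonzero term of the sequence $(Y^+)^j\cdot P$ then carries the trivial action of all of $H$. This contradicts Lemma \ref{gruen} and proves the claim.

It follows that $Y$ lies in the algebra of coinvariants attached to $\B$. By Lemma \ref{kernel}.4 it is transparent, commutative and cocommutative, so Lemma \ref{fermion} applies.

The integral form of the semisimple algebra $\A_s$ does not vanish at $1$. It can therefore be scaled to induce $\lambda_K$ on $Q$. Then $\A_s$ is admissible, and the maps (\ref{gens}) for $K$ are those of $\V_{\A_s}$. The faithful functor $\omega$ takes the maps (\ref{gens}) for $Y$ to those of $\V_\N^{\ot n}=(\FN)^{\ot n}$. So they define a functor $\V_Y$ from $\Cob$ to transparent modules, and
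$$\V_\A\cong\V_{\A_s}\ot\V_Y .$$

The transparent modules form a fusion category by Lemma \ref{maschke}. Both $\omega$ and the forgetful functor send a simple object of it to a space of its Frobenius-Perron dimension. They are therefore isomorphic as linear functors to vector spaces. This gives the required isomorphism, as well as $\dim Y=4^n$.

By Skryabin's freeness theorem for coideal subalgebras \cite{Sk} we have $\dim\A=\dim H\cdot\dim(\A/H^+\A)$, and likewise for $\A_s$. The quotient $\A/H^+\A$ is semisimple, so it is the same for both algebras. Hence $\dim\A/\dim\A_s=\dim H/\dim K=4^n$.

The symplectic group of $(V,\nu_Y)$ acts on $\omega(Y)=\bigwedge^*V$ preserving all ingredients of (\ref{gens}). On each factor $\N_0$ it restricts to the $\mathrm{SL}_2$-action that \cite[Theorem 1]{K1} identifies with the Lefschetz action. This proves the equivariance.

\smallskip
{\em 3 implies 4.} The invariants in $\V_{\A_s}$ form a Reshetikhin-Turaev TQFT.

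\smallskip
{\em 4 implies 1.} Let $\eta$ be a transformation from ${\cal U}=\V^{RT}\ot(\FN)^{\ot n}$ to $\V_\A$ that is natural up to nonzero scalars and nonzero in genus $0$. Its image contains the value of every cobordism starting in genus $0$. In particular it contains the nondegenerate copairing $w^{(g)}\in H^{\ot g}\ot H^{\ot g}$ made of $g$ nested copies of $w$.

Let $t$ be the twist along the curve in $\Sigma_{2g,1}$ that cuts off the first $g$ handles. It acts as a scalar in $\FN$. It has projectively finite order in $\V^{RT}$, by Vafa's theorem that the twist of a ribbon fusion category has finite order \cite{EGNO}. So $w^{(g)}$ is an eigenvector of some $\V_\A(t)^k$ with $k\geq1$. Up to a scalar this operator is $v^{\pm k}\ot\id$. By nondegeneracy $v^k$ acts as a scalar on $H^{\ot g}$. Every separating twist is conjugate to the twist along the boundary of a standard subsurface $\Sigma_{g,1}$, so {\em 1} follows.\ep

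\noindent{\em Proof of Corollary \ref{converse}:} If $\A_s$ is triangular, then $H(\A_s)=\Cc$ and $\V_{\A_s}$ is projectively trivial. This gives one direction. Conversely, suppose that $\V_\A$ is projectively $(\FN)^{\ot n}$. Separating twists act as scalars, so Theorem \ref{main} applies. Multiplication by $v$ on $H$ represents a Dehn twist and therefore has a single eigenvalue, which is $\varepsilon(v)=1$. So $v$ is unipotent, its image in $\A_s$ is $1$, and $\A_s$ is triangular. Comparing dimensions in genus one identifies $n$.\ep

\head{6. The Semisimplified Hennings TQFT}

Let $\A$ be any admissible algebra. Put $\D=\overline\C\boxtimes\sVec$, where $\sVec$ has the trivial twist and odd line $\bar\one$. Then $B=\pi H$ is a monodromy algebra of $\D$, acting trivially on $\bar\one$. We form $Q,K,Y$ for $\T=\D$.

\begin{lemma}\label{local}
$Y^+$ is nilpotent.
\end{lemma}

\pf By (\ref{delta}) we have to show that $\delta=1$. The map $\Hom(\one,H)\to\Hom(\one,B)$ is a surjection of finite dimensional algebras, so $1-\delta$ lifts to a central idempotent $z\in\A$. As $1-\delta$ acts as zero on $\D$, every simple module $X$ with $zX=X$ has quantum dimension ${\rm tr}_X(G)=0$. Here $G$ is the balancing element.

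Let $f:H\to\one$ be a morphism, and extend it to $\A$ by the projector $\Pi$. Invariance gives $f(xy)=f(yS^2(x))$, so $f(x)=\tau(Gx)$ for a trace $\tau$ on $\A$. The grouplike element $G$ has finite order, so $Gz$ is a linear combination of idempotents. Decomposing an idempotent $a$ into primitive ones gives $\tau(a)=\sum_X\tau(e_X)\,{\rm tr}_X(a)$, where $e_X$ is a primitive idempotent belonging to the simple module $X$. Hence
$$f(z)=\sum_X\tau(e_X)\,{\rm tr}_X(Gz)=0.$$
So $z:\one\to H$ is negligible and $1-\delta=0$.\ep

Lemmas \ref{split} and \ref{fermion} now give $B=Y\ot K$ with $K\cong Q$. It remains to realize $Q$ as $H_\Sc$ for a fusion category, although $\D$ may have infinitely many simple objects.

Let $\E\subset\D$ be the subcategory of transparent objects, and $X_\E$ the largest transparent summand of $X$. By Lemma \ref{kernel}.1 an object is transparent exactly if $Q$ acts trivially on it. So the twist is trivial on $\E$, and the normalized integral $e$ of $Q$ projects $X$ onto $X_\E$. We write $d$ for the quantum dimension.

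For simple $X$ let $t_X:Q\to\one$ be the partial trace of $\rho_X$, divided by $d(X)$. An element $z\in\Hom(\one,Q)$ acts on $X$ as the scalar $t_X(z)$. Since $\D$ is semisimple, $\Hom(Q,\one)$ is dual to the algebra $\Hom(\one,Q)$. The $t_X$ are characters of this algebra, so there are finitely many of them. By faithfulness they span $\Hom(Q,\one)$. In particular the algebra $\Hom(\one,Q)$ is semisimple.

\begin{lemma}\label{orbits}
If $X,X'$ are simple and $t_X=t_{X'}$, then $d((X\ot X'^*)_\E)\neq0$. In particular $X$ is a summand of $T\ot X'$ for some $T\in\E$.
\end{lemma}

\pf By (F2) the form $\beta(f,f')=(f\ot f')\Delta(e)$ on $\Hom(Q,\one)$ is nondegenerate. For arbitrary simple $X,X'$ the trace of $e$ on $X\ot X'^*$ is
$$d((X\ot X'^*)_\E)=d(X)\,d(X')\,\beta(t_X,t_{X'^*}).$$
If this is nonzero, then $X\subset T\ot X'$ with $T\in\E$, and so $t_X=t_{X'}$. Thus $\beta(-,t_{X'^*})$ vanishes on every member of the spanning set $\{t_X\}$ other than $t_{X'}$. By nondegeneracy it does not vanish on $t_{X'}$.\ep

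We now divide out $\E$, following the modularization of Brugui\`eres and M\"uger \cite{Br,Mu1}. As $\E$ may be infinite and need not be even, we prove semisimplicity of the result directly.

Choose $\omega:\E\to\sVec$. Let $O$ be the commutative ind-algebra in $\E$ with $\Hom(T,O)=\Hom(\omega T,\one)$. Let $\Sc$ be the idempotent completion of the category of free $O$-modules $\Psi(X)=X\ot O$, for $X\in\D$. It is a ribbon category, $\Psi$ is a ribbon functor, and
\begin{equation}\label{hom}
\Hom_\Sc(\Psi X,\Psi X')=\omega((X'\ot X^*)_\E)_{\rm even}.
\end{equation}
Composition and traces are induced by the evaluation maps. By (\ref{hom}), $\Psi$ sends transparent objects to sums of copies of $\one$ and $\bar\one$.

\begin{lemma}\label{fusion}
$\Sc$ is a fusion category whose transparent objects form $\sVec$, and $\Psi(Q)\cong H_\Sc$ as Hopf algebras with ribbon element.
\end{lemma}

\pf Let $X\in\D$ be simple and $R=(X\ot X^*)_\E$. This is an algebra in $\E$, and $\Hom(R,\one)$ is one-dimensional. The trace of the regular representation is a morphism $R\to\one$ with value $d(R)$ on the unit, and $d(R)\neq0$ by Lemma \ref{orbits}. So the evaluation $R\to\one$ is a multiple of it. Applying $\omega$, we see that nilpotent endomorphisms of $\Psi X$ have trace zero.

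The trace pairing between $\Hom(\Psi X,\Psi X')$ and $\Hom(\Psi X',\Psi X)$ is nondegenerate by (\ref{hom}), because $\omega$ preserves duals. It follows that the radical of the category $\Sc$ vanishes, so $\Sc$ is semisimple. Choose one simple $X_i$ for each character $t_X$. By Lemma \ref{orbits} every simple object of $\Sc$ is a summand of some $\Psi X_i$ or $\bar\one\ot\Psi X_i$. So $\Sc$ is a fusion category.

Since $Q$ acts trivially on $O$, its action is natural for all morphisms of $\Sc$. It stays faithful, because monomorphisms in $\D$ split. So $\Psi(Q)$ is a faithful monodromy algebra of $\Sc$. The action embeds it as a Hopf subalgebra in $\bigoplus U\ot U^*$, and takes $v_K$ and $w_K$ to the ribbon element and the monodromy copairing. As $w_K$ is nondegenerate, the image is $H_\Sc$. Finally, a transparent summand of $\Psi X$ carries the trivial action by Lemma \ref{kernel}.1. It is therefore a summand of $\Psi(X_\E)$ and lies in $\sVec$.\ep

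\noindent{\em Proof of Theorem \ref{general}:} Put $\Phi=\Psi\circ\pi$. By Lemmas \ref{fermion} and \ref{fusion} we have $\Phi(H)\cong\N_0^{\ot n}\ot H_\Sc$, compatibly with the ribbon elements. The Kirby color of $\Sc$ restricts to a cointegral of $H_\Sc$. Its value at $1$ is the global dimension, which is nonzero \cite{EGNO}. So it can be scaled to $\lambda_K$, and it then satisfies (\ref{norm}). By Lemma \ref{fermion} the two monoidal functors in the theorem agree on the generators of $\Cob$.

Since $\Hom(\one,Q)$ is semisimple, $v_Y$ is the unipotent part of $\pi(v)$. Thus $\pi(\nu)=\nu_Y$ and $\mu(\nu^k)=\lambda_Y(\nu_Y^k)\lambda_K(1)$. This is nonzero exactly for $k=n$.\ep

\head{7. Quantum $\sll$ and Open Questions}

\paragraph{A. Proof of Theorem \ref{sl2}.}
Both versions of the algebra are non-semisimple and have a simple projective Steinberg module $St$. The projective module $St^*\ot St$ maps onto the non-projective module $\one$, so it is not semisimple. The Chevalley property fails, and Theorem \ref{main} excludes (\ref{conj}). This also covers the Hennings theory for closed surfaces, which is a subfunctor of $\V_\A$.

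For the positive statement we recall the following facts on $u_q(\sll)$; see \cite{K3,CKS,Os}.
\begin{itemize}
\item The simple modules are $L(0),\dots,L(\ell-1)=St$. The blocks other than that of $St$ contain the pairs $L(i),L(\ell-2-i)$.
\item The radical of the center has square zero.
\item Modulo projective summands, products of simple modules obey the truncated Clebsch-Gordan rule. In particular $L(0),L(2),\dots,L(\ell-3)$ span the modular $SO(3)$-category $\Sc_0\subset\overline\C$, and $L(\ell-2)$ is invertible in $\overline\C$.
\item The adjoint representation $H=\A$ is a direct sum of simple and projective modules. This is the main theorem of Ostrik \cite{Os}.
\end{itemize}
As $\mu(1)=0$ and $\nu^2=0$, we have $n=1$. Since $\Sc_0$ is modular, (\ref{hom}) shows that $\Psi$ is fully faithful on it. The character $t_X$ depends only on the block of $X$, and each block other than that of $St$ contains a simple object of $\Sc_0$. By Lemma \ref{orbits} we obtain $\Sc=\Sc_0\boxtimes\sVec$.

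Put $F(X)=\Hom_\Sc(\one\oplus\bar\one,\Phi X)=\omega((\pi X)_\E)$. Theorem \ref{general} gives
$$F\circ\V_\A\cong\V^{RT}\ot\FN .$$
Each $X=H^{\ot g}$ is a sum of simple and projective modules. A simple module whose image in $\D$ is nonzero and transparent lies in the block of $\one$. It is thus $L(0)$ or $L=L(\ell-2)$, and its image under $\omega\pi$ is one-dimensional. So $F(X)$ is naturally a quotient of $\Hom_\A(\one,X)\oplus\Hom_\A(L,X)$. For a fixed nonzero $x\in L$, the map $(f,f')\mapsto f(1)+f'(x)$ embeds this space naturally in $X$. Hence $\V^{RT}\ot\FN$ is a subquotient of $\V_\A$.\ep

\paragraph{B. Open Questions.}
Condition {\em 1} of Theorem \ref{main} involves separating curves of every genus. We do not know whether curves of genus one suffice.

The proof of Lemma \ref{local} uses the balancing element of a Hopf algebra. We have not proved Theorem \ref{general} for finite ribbon categories without a fiber functor.

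Finally, the subquotient in Theorem \ref{sl2} relies on the fact that the non-negligible indecomposable summands of $H^{\ot g}$ are simple. We do not know whether, for every $\A$, the product $\V^{RT}\ot(\FN)^{\ot n}$ arising from Theorem \ref{general} is a single subquotient of $\V_\A$.

\end{document}
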